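# Partial Identification of Expectations When Both Variables Are Interval Censored

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asher, Novosad and Rafkin (2018) derive sharp bounds on a monotone conditional expectation function (CEF) when the conditioning variable is interval censored and the mean outcome in each bin is known. We allow the outcome to be censored as well. First, under stochastic monotonicity, we obtain closed-form sharp bounds on the CEF, on its interval means, and on the whole conditional distribution. The earlier analytical bounds are the two-category case. Second, we obtain sharp bounds when only the CEF is monotone. These can tighten the earlier bounds even when the outcome is fully observed. Third, we give the sharp lower bound on the rank-rank gradient in closed form and the sharp upper bound as a finite convex program. Under stochastic monotonicity the upper bound has no formula in radicals, even for $3\times2$ tables. The existing two-scenario approach to double censoring can exclude the true parameter, which we illustrate with Indian mobility data.

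## 1 Introduction

Data on educational mobility usually take the form of a table, with parents and children each sorted into a few categories. The object of interest is the expected latent rank of the child given the latent rank of the parent. Asher, Novosad and Rafkin (2018, henceforth ANR) bound this function sharply when only the parent is censored. Their Appendix C poses the problem with both variables censored, as an optimization over 10,000 parameters that they could not solve. They instead combine the bounds from a best-case and a worst-case arrangement of children within categories. This paper solves the doubly censored problem.

First, we work under the assumption of their Appendix C, that the outcome distribution rises stochastically with the conditioning variable. For each rank $b$ we construct one joint distribution that is least favorable at $b$ and on every interval ending at $b$, at all outcome thresholds at once. This yields sharp bounds on means, quantiles and transition probabilities. ANR's Propositions 1–3 are a special case.

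Second, we return to the weaker assumption of ANR's main results, that the CEF is monotone. The sharp bounds solve a linear program for every table. They have a closed form whenever the observed rows are stochastically ordered.

Third, we bound the rank-rank gradient sharply under each assumption. One would like a closed form for the upper bound too. We prove that under stochastic monotonicity none exists in radicals, and we give an exact finite program in its place.

The literature on interval-censored regressors builds on Manski and Tamer (2002). Novosad, Rafkin and Asher (2022) and Asher, Novosad and Rafkin (2024) develop ANR's applications. Fankhauser and Peled (2026) treat conditional moment models with interval data and an unrestricted censoring process. Without monotonicity, extreme completions of a table are known (Carley 2002; Genest and Nešlehová 2007), and they have been used for identification by Moss and Grønneberg (2023) and Loginov (2026). To our knowledge, sharp bounds that combine both censored margins with monotonicity are new.

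We borrow several ideas. Our function $\Lambda_A$ is a version of Carley's maximal extension. Trimming a conditional distribution follows Horowitz and Manski (1995). The proof of Proposition 2 uses the greedy argument of Edmonds (1970) and adapts the egalitarian allocation of Fujishige (1980) and Dutta and Ray (1989). Optimizing over tangent lines goes back to the Gini bounds of Mehran (1975).

Section 2 states the bounds, Section 3 applies them to India, and Section 4 concludes. Proofs are in the Appendix.

## 2 Bounds on CEFs with a Censored Outcome

### 2.1 Nonparametric Inference with Doubly Censored Data

Let $x$ be uniform on $[0,1]$. Any known continuous distribution reduces to this case by taking ranks. We observe the bin $I_k=(x_{k-1},x_k]$ containing $x$, where $0=x_0<\dots<x_K=1$, and we write $w_k=x_k-x_{k-1}$.

The outcome is $y=Q(v)$. Here $v$ is a uniform latent rank and $Q$ is a known bounded, nondecreasing, right-continuous function. The data are the *table*
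$$g_k(\sigma)=P(v\le\sigma\mid x\in I_k),\qquad \sigma\in S,$$
where $S\subseteq[0,1]$ is a closed set containing $0$ and $1$. A finite $S$ describes a binned outcome, and $S=[0,1]$ describes an uncensored one. For $s\in[0,1]$, let $s_-\le s\le s_+$ be the nearest points of $S$.

Call a distribution of $(x,v)$ *consistent* if it has uniform margins and reproduces the table. Write
$$G(x,s)=P(v\le s\mid x),\quad Y(x)=E(y\mid x),\quad p_b=Y(b),\quad \mu_a^b=\frac1{b-a}\int_a^bY.$$
We consider two assumptions:
$$Y(x)\text{ is nondecreasing in }x.\tag{Assumption M}$$
$$G(x,s)\text{ is nonincreasing in }x\text{ for every }s.\tag{Assumption SM}$$

SM implies M. It also implies that the table is *monotone*, meaning $g_1\ge\dots\ge g_K$. Dardanoni, Fiorini and Forcina (2012) find broad support for this property in mobility tables.

Mixtures preserve consistency and both assumptions, so the identified sets for $p_b$ and $\mu_a^b$ are intervals. We state their lower ends. The upper ends follow by applying the same results to $(1-x,1-v,-y)$.

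Fix $b\in I_k$. Split bin $k$ into $c=(x_{k-1},b]$ and $d=(b,x_k]$, and put $\theta=|c|/w_k$. With $g_0\equiv1$ and $g_{K+1}\equiv0$, define on $S$
$$\kappa=\min\{\theta g_{k-1},\ g_k-(1-\theta)g_{k+1}\},\qquad N(\sigma)=\min_{\sigma'\in S}\big\{\kappa(\sigma')+[g_k(\sigma)-g_k(\sigma')]_+\big\}.$$
Let $\Gamma(x,\sigma)$ equal $N(\sigma)/\theta$ on $c$, $\,(g_k(\sigma)-N(\sigma))/(1-\theta)$ on $d$, and $g_j(\sigma)$ on each other bin $I_j$. Finally, set
$$G^b(x,s)=\operatorname{median}\big\{\Gamma(x,s_-),\ t-\mathbf 1\{x>b\},\ \Gamma(x,s_+)\big\},\tag{2.1}$$
where $t\in[0,2]$ solves the piecewise linear equation $\int_0^1G^b(x,s)\,dx=s$.

**Proposition 1.** *Let the table be monotone. Then $G^b$ is consistent and satisfies SM. Every consistent $G$ satisfying SM obeys*
$$\int_a^bG(x,s)\,dx\le\int_a^bG^b(x,s)\,dx\quad\text{and}\quad G(b,s)\le G^b(b,s)$$
*for all $a<b$ and all $s$. Hence the sharp lower bounds on $p_b$ and on every $\mu_a^b$ are their values under $G^b$.*

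The construction has three steps. The function $\kappa$ applies ANR's bound to each threshold separately. The function $N$ lowers it just enough that both parts of bin $k$ have valid distribution functions. The median then assigns the lowest ranks in each outcome category to people with $x\le b$, as evenly as possible.

We note two special cases. First, let $S=\{0,\sigma,1\}$ and let $y$ take the two values $\underline Y<\overline Y$. Then $N(\sigma)=\kappa(\sigma)$. With bin means $r_k$, and with $r_0=\underline Y$ and $r_{K+1}=\overline Y$, we obtain
$$p_b\ge\max\Big\{r_{k-1},\ \frac{r_k-(1-\theta)r_{k+1}}{\theta}\Big\}.\tag{2.2}$$
This is ANR's bound. Every monotone CEF with values in $[\underline Y,\overline Y]$ arises from such an outcome under SM, so Proposition 1 contains their Propositions 1–3.

Second, take $b=1$. Then $G^1$ minimizes $P(x\le a,\,v\le s)$ for all $(a,s)$ simultaneously. It is the most mobile distribution compatible with the data and SM.

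### 2.2 CEF Bounds Under Mean Monotonicity

For a finite union of intervals $A$, define for $\sigma\in S$ and $s\in[0,1]$
$$\Lambda_A(\sigma)=\sum_k\min\{|A\cap I_k|,\,w_kg_k(\sigma)\},\qquad \Lambda_A(s)=\min\{\Lambda_A(s_+),\ \Lambda_A(s_-)+s-s_-\}.$$
Put $L(A)=\int Q\,d\Lambda_A$ and $U(A)=E(y)-L(A^c)$. These are the smallest and largest values of $\int_AY$ that the table allows.

Consider a finite partition of $[0,1]$ into intervals, called *cells*, that refines the bins. Let $\mathcal P$ be the polytope of functions $Y$ that are constant on cells and satisfy
$$\int_0^1Y=E(y),\qquad \int_AY\ge L(A)\quad\text{for every union of cells }A.$$

For $b\in I_k$, the roles of the neighboring bin means are played by
$$r^-=\max_{j<k-1}\frac{L((x_j,x_{k-1}])}{x_{k-1}-x_j},\qquad r^+=\min_{j>k}\frac{U((x_k,x_j])}{x_j-x_k},$$
with $r^-=Q(0)$ if $k=1$ and $r^+=Q(1)$ if $k=K$. For $0\le j<k$, set
$$\ell_j=\max\big\{L((x_j,b]),\ \ L((x_j,x_{k-1}])+r^-|c|,\ \ L((x_j,x_k])-r^+|d|\big\}.$$
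Let $\ell$ be the upper concave envelope on $[0,b]$ of the points $(x_j,\ell_j)$ and $(b,0)$.

**Proposition 2.** *Assume M, and use the partition that splits the bins at $b$.*

*(i) For any table, the sharp lower bounds on $\mu_a^b$ and $p_b$ are their minima over the nondecreasing members of $\mathcal P$.*

*(ii) If the table is monotone, or if $S=[0,1]$, the sharp lower bounds are*
$$\mu_a^b\ge\frac{\ell(a)}{b-a},\qquad p_b\ge\max_{0\le j<k}\frac{\ell_j}{b-x_j}.$$
*A single distribution attains them for all $a<b$.*

When $S=[0,1]$, we have $r^-=r_{k-1}$ and $r^+=r_{k+1}$. The bound on $p_b$ is then (2.2) with a third term in the maximum: the mean of the lowest fraction $\theta$ of outcomes in bin $k$. Under ANR's own assumptions, therefore, using the outcome distribution within bins gives a weakly tighter bound. It is strictly tighter whenever this term is the largest.

### 2.3 Calculation of Bounds on the Rank-Rank Gradient

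Let $Q(v)=v$ and $C(x,s)=\int_0^xG(x',s)\,dx'$. The rank-rank gradient is
$$\rho=12\int_0^1\!\!\int_a^1Y(x)\,dx\,da-3=12\iint C-3.$$
Its sharp lower bound follows from Propositions 1 and 2 with $b=1$, because one distribution minimizes $\int_a^1Y$ for every $a$. For a nonmonotone table under M, averaging over bins shows that the bound is the minimum of $\rho$ over nondecreasing members of $\mathcal P$.

For the upper bound under SM, let $S=\{0=s_0<\dots<s_H=1\}$. A *run* $R$ is a nonempty set of consecutive integers in $\{1,\dots,H-1\}$. For each bin $k$ and run $R$, introduce a weight $\pi_{kR}\ge0$ and numbers $z_{kRh}\in[0,w_k\pi_{kR}]$ that are nondecreasing in $h\in R$. Write $q_{kh}=\sum_{j>k}\sum_{R\ni h}\pi_{jR}$. For $1\le k\le K$, impose
$$q_{0h}=1,\qquad w_kq_{kh}+\sum_{R\ni h}z_{kRh}=w_kg_k(s_h)\qquad(1\le h\le H-1),\tag{2.3}$$
$$q_{k,h+1}-q_{kh}\ge\sum_{R:\,\max R=h}\pi_{kR}\qquad(1\le h\le H-2).\tag{2.4}$$
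Put $C_0(x)=0$, $C_H(x)=x$, and for the other $h$
$$C_h(x)=\sum_k\sum_{R\ni h}\min\{\pi_{kR}x,\ \pi_{kR}x_{k-1}+z_{kRh}\}.$$
The objective is
$$J=\sum_{h=1}^H\int_0^1\Big[(s_h-s_{h-1})C_h-\tfrac12(C_h-C_{h-1})^2\Big]dx.$$

**Proposition 3.** *Let the table be finite and monotone. Then $J$ is concave on this polytope. The sharp upper bound on $\rho$ under SM is $12\max J-3$, and it is attained.*

The program involves no discretization. It has $O(KH^3)$ variables, or 539 for a $7\times7$ table.

Under M, we optimize over the values of the CEF at the bin boundaries. Let $\mathcal T$ be the polytope of vectors $T=(T_0,\dots,T_K)$, with $T_0=0$ and $T_K=1$, for which some bin-constant $Y\in\mathcal P$ satisfies $T_{k-1}\le Y\le T_k$ on every $I_k$. Let $T^-=T_{k-1}$ and $T^+=T_k$ on $I_k$. Define
$$L_T(x)=\max_A\Big\{L(A)-\int_{A\setminus[0,x]}T^++\int_{[0,x]\setminus A}T^-\Big\},\tag{2.5}$$
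where $A$ ranges over unions of cells of the partition that splits the bins at $x$. This function is convex in $T$.

**Proposition 4.** *For any table compatible with M, the supremum of $\rho$ under M is $3-12\min_{T\in\mathcal T}\int_0^1L_T(x)\,dx$.*

The bounds in Propositions 1 and 2 are built from arithmetic operations and comparisons. The next result shows that the bound in Proposition 3 cannot be written this way, even if roots are allowed.

**Proposition 5.** *Consider the table with three parent bins, two child bins, and joint probabilities $(2,1)/12$, $(2,3)/12$, $(1,3)/12$. The sharp upper bound on $\rho$ under SM is an algebraic number of degree seven that cannot be expressed by radicals.*

### 2.4 Example with Sample Data

Split both generations at the median, and suppose that three quarters of children stay in their parents' half. ANR's best case makes the two ranks independent within each entry of the table. Their procedure then gives $\mu_0^{1/2}\le3/8$ and $\rho\ge3/8$.

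Under $G^1$, children of bottom-half parents have densities $1,2,0,1$ on the four quartiles. Children of top-half parents have densities $1,0,2,1$. This distribution matches the table and satisfies SM, yet it has
$$\mu_0^{1/2}=7/16,\qquad\rho=3/16.$$
The two-scenario bounds therefore fail under the assumption stated for them. Sorting within child categories can be partly reversed without violating stochastic dominance. Here the reversal halves the gradient.

## 3 Application: Intergenerational Educational Mobility

We use ANR's transition matrix for Indian sons born in the 1960s (their Table A2, Panel B), as printed, and absorb rounding error in the last column. The table is monotone, and its bottom bin contains 57% of fathers. The parameter is the mean rank of sons with fathers in the bottom half. We report it on a 0–100 scale and ignore sampling error.

| Method | Bounds on $\mu_0^{1/2}$ |
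|---|---|
| Sons assigned to bin midpoints (ANR) | [37.1, 39.2] |
| Two scenarios (ANR, Appendix C) | [33.7, 39.2] |
| Sharp under SM (Proposition 1) | [33.9, 41.7] |
| Sharp under M (Proposition 2) | [33.1, 41.9] |

The first two rows are recomputed from the printed matrix, so they differ from ANR's reported $[37.0,39.1]$ and $[32.3,38.8]$.

The interior thresholds $s_h$ are .2679, .3696, .5318, .6920, .8300 and .9004. The lower bound under SM uses $w_1N(s_h)=$ .2253, .2818, .3604, .4248, .4656, .4828. The upper bound is the mean of the bottom bin under $G^1$, which equals
$$\sum_h\Big\{s_h\big[g_1(s_h)-g_1(s_{h-1})\big]-\tfrac12\sum_jw_j\big[g_j(s_h)-g_1(s_{h-1})\big]_+^2\Big\}.$$
Under M, the lower bound uses $L(I_1)=.2082$ and $r^+=.6091$, and the upper bound is $U(I_1)/w_1$.

The two-scenario upper limit is 2.5 ranks too low under SM. Excluding those values requires further information, such as the wage evidence that ANR present. Weakening SM to M costs only about one rank of width.

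## 4 Conclusion

Sharp bounds on CEF values, interval means and the rank-rank gradient remain available when both variables are censored. For monotone tables, all of them have closed forms except the upper bound on the gradient, which solves a finite convex program. Proposition 3 requires finitely many outcome categories. We have not treated curvature constraints or sampling uncertainty.

## References

Asher, S., P. Novosad and C. Rafkin (2018). Partial identification of expectations with interval data. arXiv:1802.10490.

Asher, S., P. Novosad and C. Rafkin (2024). Intergenerational mobility in India: New measures and estimates across time and social groups. *AEJ: Applied Economics* 16.

Carley, H. (2002). Maximum and minimum extensions of finite subcopulas. *Communications in Statistics: Theory and Methods* 31.

Cox, D. (2012). *Galois Theory*, 2nd ed. Wiley.

Dardanoni, V., M. Fiorini and A. Forcina (2012). Stochastic monotonicity in intergenerational mobility tables. *Journal of Applied Econometrics* 27.

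Dutta, B. and D. Ray (1989). A concept of egalitarianism under participation constraints. *Econometrica* 57.

Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*.

Fankhauser, M. and G. Peled (2026). Sharp identification for regressions with interval-observed and missing covariates. arXiv:2611.03345.

Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5.

Genest, C. and J. Nešlehová (2007). A primer on copulas for count data. *ASTIN Bulletin* 37.

Horowitz, J. and C. Manski (1995). Identification and robustness with contaminated and corrupted data. *Econometrica* 63.

Loginov, K. (2026). Stage distributions computed from separately reported inputs. arXiv:2612.23410.

Manski, C. and E. Tamer (2002). Inference on regressions with interval data on a regressor or outcome. *Econometrica* 70.

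Mehran, F. (1975). Bounds on the Gini index based on observed points of the Lorenz curve. *JASA* 70.

Moss, J. and S. Grønneberg (2023). Partial identification of latent correlations with ordinal data. *Psychometrika* 88.

Novosad, P., C. Rafkin and S. Asher (2022). Mortality change among less educated Americans. *AEJ: Applied Economics* 14.

## Appendix: Proofs

When $b=x_k$, the cell $d$ is empty and statements about it are omitted. The same applies to bins that do not exist.

### Proof of Proposition 1

*Part 1: $G^b$ is feasible.* Monotonicity of the table gives $\kappa\ge\theta g_k$, and hence $\theta g_k\le N\le\kappa$. It follows that $N(0)=0$, $N(1)=\theta$, and
$$g_{k-1}\ge N/\theta\ge g_k\ge(g_k-N)/(1-\theta)\ge g_{k+1}.$$
Both $N$ and $g_k-N$ are nondecreasing in $\sigma$, because this holds for each term of the minimum defining $N$. So $\Gamma$ is nonincreasing in $x$, rises from 0 to 1 in $\sigma$, and has bin averages $g_j$. In particular, $\int\Gamma(x,\sigma)\,dx=\sigma$.

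As $t$ runs from 0 to 2, the median in (2.1) rises continuously from $\Gamma(x,s_-)$ to $\Gamma(x,s_+)$. A solution $t$ therefore exists, all solutions give the same function, and $G^b$ is nondecreasing in $s$. It is continuous in $s$, since it is constant on cells and integrates to $s$. It equals $\Gamma$ on $S$. As a median of three nonincreasing functions of $x$, it satisfies SM.

*Part 2: Thresholds in $S$.* Let $G$ be consistent and satisfy SM. Average it over the cells of the partition split at $b$. This preserves both properties and weakly increases both left-hand sides in the proposition. We may thus assume that $G$ is constant on cells.

Let $n(\sigma)=\theta G(b,\sigma)$. The value of $G$ on $c$ is at most $g_{k-1}$, and its value on $d$ is at least $g_{k+1}$. So $n\le\kappa$. Both $n$ and $g_k-n$ are nondecreasing, so
$$n(\sigma)\le n(\sigma')+[g_k(\sigma)-g_k(\sigma')]_+\quad\text{for all }\sigma'\in S.$$
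Hence $n\le N$. For $\sigma\in S$ we conclude that $G(x,\sigma)\le\Gamma(x,\sigma)$ on $[0,b]$, with equality to the left of $c$.

*Part 3: All thresholds.* Fix $s$ and let $\delta(x)=G(x,s)-G^b(x,s)$. On $[0,b]$ we have $G(x,s)\le\Gamma(x,s_+)$. If $t\ge1$, this says $\delta\le0$ on $[0,b]$, and we are done.

Suppose $t<1$. Then $G^b(x,s)=\Gamma(x,s_-)$ for $x>b$. By Part 2,
$$\int_b^1G(x,s)\,dx\ge\int_b^1G(x,s_-)\,dx\ge\int_b^1\Gamma(x,s_-)\,dx.$$
Since $\int_0^1\delta=0$, this gives $\int_0^b\delta\le0$.

We claim that if $\delta(x')>0$ for some $x'\le b$, then $\delta\ge0$ on $[0,x']$. Indeed, $G^b(x',s)<\Gamma(x',s_+)$ forces $G^b(x',s)\ge t$. By SM, $G(x,s)>t$ for all $x\le x'$. If such an $x$ lies to the left of $c$, then
$$G(x,s)\ge\max\{t,\Gamma(x,s_-)\}\ge G^b(x,s).$$
If $x$ lies in $c$, then so does $x'$, and $\delta(x)=\delta(x')$. This proves the claim.

By the claim, either $\int_a^b\delta>0$ or $\delta(b)>0$ would imply $\int_0^b\delta>0$, a contradiction. The bounds on means follow because $Q$ is nondecreasing. ∎

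### A lemma on attainable CEFs

Call a union of cells $A$ *tight* for $Y\in\mathcal P$ if $\int_AY=L(A)$. A *transfer* lowers the integral of $Y$ on one cell and raises it by the same amount on another.

**Lemma.**

*(a) The cell averages of any consistent CEF lie in $\mathcal P$, and every member of $\mathcal P$ is a consistent CEF. Also, $L(A)$ is a convex function of the lengths $|A\cap I_k|$.*

*(b) Let $X_0$ and $X_1$ be disjoint families of cells. If no transfer from $X_0$ to $X_1$ keeps $Y$ in $\mathcal P$, then some tight set contains $X_0$ and misses $X_1$.*

*(c) Replacing $Y\in\mathcal P$ on two cells of one bin by their pooled mean keeps it in $\mathcal P$. If the table is monotone, the same holds for two bins $i<j$ whose means satisfy $r_i>r_j$.*

*Proof.* (a) Any consistent distribution has $P(x\in A,v\le s)\le\Lambda_A(s)$. Therefore
$$\int_AY\ge Q(1)|A|-\int\Lambda_A\,dQ=L(A).$$
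Convexity follows because $\Lambda_A(s)$ is concave in the lengths.

Now order the cells arbitrarily, and let $A_i$ be the union of the first $i$. The difference $\Lambda_{A_i}-\Lambda_{A_{i-1}}$ is nondecreasing on $S$. It is also nondecreasing on each gap of $S$. There we have $\Lambda_A(s)=\Lambda_A(s_-)+\min\{n_A,s-s_-\}$, and $n_A=\Lambda_A(s_+)-\Lambda_A(s_-)$ grows with $A$.

Assign this difference to cell $i$ as its sub-distribution function for $v$. The differences sum to $s$. On $S$, those of bin $k$ sum to $w_kg_k$. We obtain a consistent distribution for which every $A_i$ is tight.

Given a linear function $\int\omega Y$, order the cells by decreasing $\omega$. Summation by parts shows that the corresponding CEF minimizes this function over $\mathcal P$. So $\mathcal P$ is the convex hull of these finitely many consistent CEFs.

(b) Choose an ordering that makes $A\cap B$ and $A\cup B$ tight. It shows that $L(A\cup B)+L(A\cap B)\ge L(A)+L(B)$. Consequently, the tight sets of any $Y\in\mathcal P$ are closed under unions and intersections. If no transfer from cell $i$ to cell $j$ is possible, some tight set $A_{ij}$ contains $i$ and misses $j$. Take $\bigcup_{i\in X_0}\bigcap_{j\in X_1}A_{ij}$.

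(c) For two cells of one bin, pool their conditional distributions. For two bins, let $F$ be the distribution function of $v$ on $I_i\cup I_j$. Put
$$\lambda(s)=\frac{F(s)-F(s_-)}{F(s_+)-F(s_-)},\qquad 0/0=0.$$
Give each bin $m\in\{i,j\}$ the distribution function $(1-\lambda)g_m(s_-)+\lambda g_m(s_+)$. This preserves the table and $F$. Since $g_i\ge g_j$, it makes $r_i\le r_j$. A suitable mixture with the original distribution, averaged within each of the two bins, equalizes the means. ∎

Pooling cannot lower $Y$ on a tight set. Part (c) therefore has two consequences.

- **(C1)** If a tight set contains exactly one of two cells in a bin, then $Y$ is weakly lower on that cell than on the other.
- **(C2)** If the table is monotone and a tight set contains bin $i$ and misses bin $j>i$, then $r_i\le r_j$.

When $S=[0,1]$ and M holds, the bin means are fixed by the data and ordered. The second part of (c) is then vacuous, and the conclusion of (C2) is automatic.

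### Proof of Proposition 2

Averaging a nondecreasing $Y$ over cells weakly lowers $\mu_a^b$ and $p_b$. Statement (i) thus follows from Lemma (a). We turn to (ii).

*Part 1: Validity.* A nondecreasing consistent CEF satisfies $r^-\le Y\le r^+$ on $I_k$. Hence $\int_{x_j}^bY\ge\ell_j$. The function $a\mapsto\int_a^bY$ is concave, so it is at least $\ell$. Also $p_b\ge\mu_{x_j}^b$ for each $j<k$.

*Part 2: A candidate.* Write $Y_c$, $Y_d$ and $Y_j$ for values on cells. Let
$$\mathcal P'=\{Y\in\mathcal P: Y_c\ge r^-,\ Y_d\le r^+\}.$$
This set contains a nondecreasing bin-constant function $Y^0$. We can take the CEF of $G^1$, or the observed bin means when $S=[0,1]$. Its value $r_k^0$ on bin $k$ lies in $[r^-,r^+]$.

Let $Y$ minimize
$$\Psi(Y)=\int_0^be^{Y}+\int_{x_k}^1e^{-Y}$$
over $\mathcal P'$. The marginal cost of $\Psi$ is $e^Y>0$ on $[0,b]$, zero on $d$, and $-e^{-Y}<0$ beyond $x_k$. Call $X$ a *level set* if it consists of the cells whose marginal cost exceeds some number. No transfer out of a level set stays in $\mathcal P'$, since a small one would lower $\Psi$. Lemma (b) then gives:

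> (∗) Each level set $X$ becomes tight after possibly removing $c$, which requires $Y_c=r^-$, and possibly adding $d$, which requires $Y_d=r^+$.

It follows that $\int_XY\le\int_XY'$ for every $Y'\in\mathcal P'$.

*Part 3: The candidate is nondecreasing.* By Lemma (c) and strict convexity, $Y$ is nondecreasing across bins $1,\dots,k-1$ and across bins $k+1,\dots,K$. In particular, $Y_{k-1}\ge r^-$.

Let $X$ be the part of $[0,b]$ where $Y$ is largest. Let $Z=(x_k,x_j]$ be the part of $(x_k,1]$ where $Y$ is smallest. Both $X$ and $Z^c$ are level sets. Comparing with $Y^0$ gives
$$\max_{[0,b]}Y\le r_k^0\le Y_{k+1}.\tag{A.1}$$
Three inequalities remain.

1. *$Y_{k-1}\le Y_c$.* Otherwise $X$ is an interval of whole bins ending at $x_{k-1}$, on which $Y>r^-$. It is not tight, by the definition of $r^-$. By (∗), $X\cup d$ is tight and $Y_d=r^+$. Then (C1) and (A.1) give $r^+=Y_d\le Y_c<Y_{k-1}\le r^+$, a contradiction.

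2. *$Y_c\le Y_d$.* If $Y_d=r^+$, use (A.1). Otherwise apply (∗) to $[0,b]$. If this set is tight, use (C1). If not, then $[0,x_{k-1}]$ is tight and $Y_c=r^-$. By (C2), the mean on bin $k$ is at least $Y_{k-1}\ge Y_c$, so $Y_d\ge Y_c$. When $k=1$, simply use $Y_d\ge Q(0)=r^-$.

3. *$Y_d\le Y_{k+1}$.* If $Z^c$ is tight, then $Y_{k+1}=U(Z)/|Z|\ge r^+\ge Y_d$. Otherwise $Z^c\setminus c$ is tight. Then (C1) and (A.1) give $Y_d\le Y_c\le Y_{k+1}$.

*Part 4: Attainment.* Let $x_j<b$ be zero or a jump point of $Y$. Then $(x_j,b]$ is a level set. By (∗), $\int_{x_j}^bY$ equals either one of the three terms defining $\ell_j$ or
$$L((x_j,x_{k-1}]\cup d)+r^-|c|-r^+|d|.$$
Hold $r^-|c|$ fixed and let the length of $d$ vary over $[0,w_k]$. By Lemma (a), this expression is convex in that length. At length 0 it is the second term of $\ell_j$. At length $w_k$ it is at most the third term, because $r^-\le r^+$.

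Thus $\int_{x_j}^bY\le\ell_j$ in every case. The function $a\mapsto\int_a^bY$ is linear between these points and $b$, and $\ell$ is concave. So it is at most $\ell$, and Part 1 gives equality. Letting $a\uparrow b$ yields the bound on $p_b$. ∎

### Proof of Proposition 3

*Part 1: Every feasible point is attained.* For positive weights, put $\xi_{kRh}=x_{k-1}+z_{kRh}/\pi_{kR}$. Define
$$G_h(x)=\sum_k\sum_{R\ni h}\pi_{kR}\mathbf 1\{x\le\xi_{kRh}\},\qquad G_0=0,\quad G_H=1.$$
Then $G_h$ is nonincreasing and $C_h(x)=\int_0^xG_h$. By (2.3), $G_h$ takes values in $[0,1]$ and has bin averages $g_k(s_h)$. For $h\le H-2$, on bin $k$,
$$G_{h+1}-G_h\ge q_{k,h+1}-q_{kh}-\sum_{R:\,\max R=h}\pi_{kR}\ge0.$$

So $C_h-C_{h-1}$ rises continuously from 0 to $s_h-s_{h-1}$. For $s\in[s_{h-1},s_h)$, set $G(x,s)=G_h(x)$ where $C_h(x)-C_{h-1}(x)\le s-s_{h-1}$, and set $G(x,s)=G_{h-1}(x)$ elsewhere. The first region is an initial interval, so SM holds. Integrating gives
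$$C(x,s)=\min\{C_h(x),\ C_{h-1}(x)+s-s_{h-1}\}.\tag{A.2}$$
Hence $G$ is consistent and $\iint C=J$.

Expression (A.2) is concave and nondecreasing in $(C_{h-1},C_h)$, and each $C_h(x)$ is concave in $(\pi,z)$. Therefore $J$ is concave. It is continuous on a compact polytope, so it has a maximum.

*Part 2: No distribution does better.* Let $G$ be consistent and satisfy SM. Draw $\tau$ uniformly from $[0,1]$, and let $\xi_h$ be the length of $\{x:G(x,s_h)>\tau\}$. Then $\xi_h$ is nondecreasing in $h$, and $C(x,s_h)=E\min\{x,\xi_h\}$.

Assign the point 0 to bin 1. The set $R_k=\{h\le H-1:\xi_h\in I_k\}$ is a run or is empty. Put
$$\pi_{kR}=P(R_k=R),\qquad z_{kRh}=E\big[(\xi_h-x_{k-1})\mathbf 1\{R_k=R\}\big].$$
Then $q_{0h}=1$ and $q_{kh}=P(\xi_h>x_k)$ for $k\ge1$, which gives (2.3). For $h\le H-2$, the event $\max R_k=h$ implies $\xi_h\le x_k<\xi_{h+1}$, which gives (2.4).

By Jensen's inequality, $C(x,s_h)\le C_h(x)$. Since $v$ is uniform, $C(x,s)$ is then at most the right side of (A.2). Thus $\iint C\le J$. ∎

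### Proof of Proposition 4

Since $E(y)=1/2$, we have $\rho=3-12\int_0^1\!\int_0^xY\,dx$. Given a nondecreasing consistent $Y$, take $T_k=Y(x_k)$ for $0<k<K$. Then $T\in\mathcal T$. The inequalities $T^-\le Y\le T^+$ and $\int_AY\ge L(A)$ give $\int_0^xY\ge L_T(x)$. So the stated value is an upper bound.

Conversely, fix $T\in\mathcal T$ and a fine partition. Let $Y$ maximize $\int xY$ over the members of $\mathcal P$ with $T^-\le Y\le T^+$. Pooling an inverted pair of cells within a bin would raise this objective. Hence $Y$ is nondecreasing within bins, and so everywhere.

For a partition point $x$, no admissible transfer leads from $[0,x]$ to its complement. By Lemma (b), there is a tight set $A$ with $Y=T^-$ on $[0,x]\setminus A$ and $Y=T^+$ on $A\setminus[0,x]$. Thus $\int_0^xY$ equals the expression in braces in (2.5).

That expression is convex in the lengths that $A$ occupies in the bins split at $x$. It is therefore at most its largest value at a vertex, which is $L_T(x)$. Both $\int_0^xY$ and $L_T(x)$ are Lipschitz within bins, with constants independent of the partition. Letting the mesh tend to zero completes the proof. ∎

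### Proof of Proposition 5

*Part 1: First-order conditions.* Here $H=2$. The admissible functions $C_1=C(\cdot,s_1)$ are concave, have slopes in $[0,1]$, and pass through the observed points. Replace $C_1$ by the minimum of $x$, $s_1$, and its supporting lines at $x_1$ and $x_2$. This is admissible and weakly raises $J$. By (A.2), $J$ is concave in the two slopes. So an interior stationary point is a global maximum.

Use the coordinates $\alpha=12(s_1-C_1)$ and $\beta=12(x-C_1)$. The graph of $C_1$ becomes a convex curve from $(5,0)$ through $(3,1)$ and $(1,4)$ to $(0,7)$. The derivative of the integrand of $J$ with respect to $C_1$ is $(\alpha+\beta)/12$. The curve that follows the axes has $\rho=1$. Hence
$$\rho=1-\frac1{144}\iint(\alpha+\beta)\,d\alpha\,d\beta,$$
where the integral is over the region between the curve and the axes.

Let the two lines meet the axes at $(e,0)$ and $(0,e')$, and meet each other at $\big(\frac{3+\zeta'}2,\frac{3+\zeta}2\big)$. Put $W=6+\zeta+\zeta'$. Stationarity says that $(3,1)$ and $(1,4)$ are the centroids of their segments under the weight $\alpha+\beta$.

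On the first segment, the centroid lies at the fraction $\lambda=(e+W)/(3e+3W/2)$ of the way from $(e,0)$. The conditions are $\lambda(3+\zeta)/2=1$ and $(1-\lambda)e+\lambda W/2=4$. Solving these, and their counterparts on the second segment, gives
$$e=\frac{W\zeta}{3-\zeta},\quad e'=\frac{W\zeta'}{3-\zeta'},\quad \zeta^2=Z:=\frac{48}{4+W}-3,\quad \zeta'^2=Z':=\frac{60}{5+W}-3.$$
Integrating over two triangles yields
$$\rho=1-\frac{W^2}{3456}\Big[\zeta\Big(\frac{3+\zeta}{3-\zeta}\Big)^2+\zeta'\Big(\frac{3+\zeta'}{3-\zeta'}\Big)^2\Big].\tag{A.3}$$

Define the rational functions $\zeta=\frac{(W-6)^2+Z-Z'}{2(W-6)}$ and $\zeta'=W-6-\zeta$ of $W$. Clearing denominators shows that they satisfy $\zeta^2=Z$ and $\zeta'^2=Z'$ at every root of
$$f(W)=(W-6)^2(W+4)(W+5)(W^3-3W^2-40W-24)+144W.$$
This polynomial changes sign on each of $(-1,0)$, $(5,6)$, $(6,7)$ and $(8,9)$.

At a root in $(8,9)$ we have $\zeta+\zeta'>2$, which forces $0.83<\zeta<1$ and $1.13<\zeta'<1.28$. Then $e<5$ and $e'<7$. The vertex also lies strictly inside the triangle with corners $(1,1)$, $(3,1)$, $(1,4)$. The slopes are therefore interior, and (A.3) at this root is the sharp bound.

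*Part 2: $f$ is irreducible.* Modulo 5, $f=Wh$ with $h=W^6-W^5+2W^4+W^3+3W+3$. The polynomial $h$ has no root modulo 5. Reduction modulo $(5,h)$ gives
$$W^{25}\equiv3W^4+W^3+4W^2+3W+2,\qquad W^{125}\equiv W^5+3W^4+4W^3+2W^2+3W+4,\qquad W^{5^6}\equiv W.$$
The last congruence shows that $h$ is squarefree, with factors of degree 2, 3 or 6. The first two exclude the patterns $2+2+2$ and $3+3$. So $h$ is irreducible modulo 5.

The monic polynomial $f$ is thus irreducible over $\mathbb Q$ unless it has an integer root. Its values at $0,\dots,6$ are $3,1,1,5,2,5,3$ modulo 7, so it has none.

*Part 3: No radicals.* By a theorem of Galois, the splitting field of a solvable irreducible polynomial of prime degree is generated by any two of its roots (Cox 2012, Section 14.1). If $f$ were solvable, all its roots would therefore be real.

The seven roots sum to 6, and the four located above sum to more than 18. The other three thus sum to less than $-12$. But a real root has $Z=\zeta^2\ge0$, which requires $W>-4$. Hence $f$ is not solvable.

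Finally, at a root in $(-1,0)$ we have $\zeta+\zeta'<-6$ and $|\zeta|,|\zeta'|<4$. Both are negative there, so (A.3) exceeds 1. The sharp bound is at most 1, so it differs from one of its conjugates and is irrational. It lies in $\mathbb Q(W)$, which has prime degree seven, and so it generates that field. It therefore has degree seven and cannot be expressed by radicals. ∎
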